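\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Int}{{\mathbb Z}}
\newcommand{\Pj}{{\mathbb P}}
\newcommand{\La}{{\mathbb L}}
\newcommand{\M}[1]{\ensuremath{\overline{\mathcal M}{}^{#1}_0(\R)}}
\newcommand{\Z}[1]{\ensuremath{\overline{\mathcal Z}{}^{#1}}}
\newcommand{\ins}{\sqsubseteq}
\newcommand{\nins}{\not\sqsubseteq}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Retracting the Space of Cyclohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devadoss showed that the compactified space of $n$ points on a circle is tiled by cyclohedra, is an iterated blow-up of a torus, and is aspherical. We give short direct proofs of all three statements. Asphericity is obtained without nonpositive curvature: once the circle is unrolled, every wall of the tiling is a {\em retract}, and one exact sequence does the rest.
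\end{abstract}

\maketitle

\section{Introduction}

Configurations of $n$ labeled points on a circle, up to rotation, have a real Fulton-MacPherson compactification \Z{n}. Prompted by a question of Simion, Devadoss \cite{dev} studied it as a companion to the real moduli space \M{n} of stable genus zero curves. He showed that \Z{n} is tiled by $(n-1)!$ cyclohedra glued by {\em twists}, that it is the minimal blow-up of a torus along the affine braid arrangement, and that it is aspherical, as is \M{n}. These are Theorems~\ref{t:tile}, \ref{t:blow} and~\ref{t:asph} below.

The deepest of the three is the last, which \cite{dev} draws from the work of Davis, Januszkiewicz, and Scott \cite{djs}. The proofs we know rest on curvature. One checks that a cube complex has flag links, applies Gromov's criterion \cite{grm}, and then applies the Cartan-Hadamard theorem for metric spaces. We replace all of this by the following observation. After the circle is unrolled, shrinking a set of points toward one of its members retracts the whole space onto the wall where these points collide. Hence intersections of walls are $\pi_1$-injective. The walls can then be removed from the universal cover one at a time, and put back, without creating any homology.

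The other two statements are also proved from the definition of \Z{n}. The tiling comes from a pair of mutually inverse formulas, and the blow-up from a single change of variables. Apart from textbook topology, we take only the cyclohedron itself as given, and we quote Kapranov's theorem in order to recognize one wall as \M{n+1}. The sources of the ideas we borrow are discussed in \S\ref{s:obs}.

\section{Points on a Circle}

\subsection{}
Fix $n\geq 2$ and let $S^1=\R/\Int$. The torus $\La V^n=(S^1)^n/S^1$ has one {\em diagonal} for each set of two or more labels, namely the locus where those points coincide. To {\em blow up} a submanifold is to replace it by its projectivized normal bundle. We use the description of the Fulton-MacPherson space as a closure \cite{fm}.

\begin{defn}
The space \Z{n} is the closure of ${\rm Config}^n(S^1)/S^1$ in the product of the blow-ups of $\La V^n$ along the individual diagonals.
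\end{defn}

We now unroll the circle. Let $V$ be the affine space of maps $x\colon\Int\to\R$ with $x_{a+n}=x_a+1$, up to an additive constant. Changing $x_1,\dots,x_n$ by integers gives a free action of a lattice $\Lambda\cong\Int^{n-1}$, with quotient $\La V^n$. The injective maps form the complement $U$ of the {\em affine braid arrangement} of hyperplanes $x_a=x_b$.

A {\em cluster} is a set $S$ of at least two integers, distinct modulo $n$. The sets $S+kn$ are its {\em shifts}. When used as an index, a cluster is identified with its shifts, and we write $A\ins S$ if $A$ lies in a shift of $S$. The flats
$$V_S=\{x\in V : x \text{ is constant on } S\}$$
are the components of the preimages of the diagonals. Those with $|S|=k+1$ are precisely the codimension $k$ flats lying on $\binom{k+1}{2}$ hyperplanes, called {\em minimal elements} in \cite{dev}.

\subsection{}
For a finite set $A\subset\Int$ with $|A|\geq2$, let $\Pj_A$ be the projective space of $\R^A/\R$. If $x$ is not constant on $A$, its restriction defines the {\em screen} $x[A]\in\Pj_A$.

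\begin{defn}
Let $X$ be the closure of $U$ in $V\times\prod_A\Pj_A$. A point $z\in X$ has a {\em position} $\bar z\in V$ and screens $z[A]$.
\end{defn}

The blow-up of $V$ along $V_S$ is the closure of the graph of $x\mapsto x[S]$. If $A$ is not a cluster, then $x[A]$ is continuous on all of $V$ and adds nothing. So $X$ is the pullback of \Z{n} along the covering $V\to\La V^n$, and $\Z{n}=X/\Lambda$.

For distinct integers $a,a',c$, say that $aa'|c$ {\em holds at} $z$ if $a$ and $a'$ coincide in the screen $z[\{a,a',c\}]$. This means that $(x_a-x_{a'})/(x_a-x_c)\to0$ as $x\in U$ tends to $z$.

\begin{defn}
The {\em wall} $D_S$ of a cluster $S$ is the set of $z\in X$ at which $aa'|c$ holds for all distinct $a,a'\in S$ and all $c\notin S$.
\end{defn}

\noindent Taking $c=a+n$ shows that $D_S$ lies over $V_S$.

\subsection{}
A component $\sigma$ of $U$ is an {\em alcove}. It puts $\Int$ in a linear order, and a {\em gap} is a pair of consecutive points. A configuration in $\sigma$ is determined by the lengths of its gaps, which are positive, have period $n$, and sum to $1$ over a period. The lattice $\Lambda$ permutes the alcoves freely, and its orbits are the $(n-1)!$ cyclic orders of the labels.

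A {\em bracket} of $\sigma$ is a cluster of consecutive points. Two clusters are {\em compatible} if every shift of one is nested with or disjoint from the other. A {\em bracketing} is a set of pairwise compatible brackets.

\begin{defn}[\cite{bt,sim}]
The {\em cyclohedron} $W_n$ is the convex polytope of dimension $n-1$ whose faces are the bracketings of $\sigma$, ordered by reverse inclusion.
\end{defn}

The {\em twist} $\nabla_S\,\sigma$ along a bracket $S$ is the alcove obtained by reversing the order within every shift of $S$. Brackets compatible with $S$ remain brackets after the twist.

To pass to the polygons of \cite{dev}, write the cyclic order twice around the sides of a $2n$-gon. A bracket becomes the centrally symmetric pair of diagonals that cut off its sides, or a diameter if it has $n$ points. Compatible brackets become non-crossing diagonals, and a twist reflects the two pieces cut off.

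\section{Tiling by Cubes and Cyclohedra}

\subsection{}
Let $C_\sigma$ be the space of functions $s$ from clusters to $[0,1]$ for which $\{S: s_S<1\}$ is a bracketing of $\sigma$. It is a union of cubes, one for each bracketing. Send the barycenter of each face of $W_n$ to the function equal to $0$ on its brackets and $1$ elsewhere, and extend linearly over the barycentric subdivision. Chains of bracketings give the standard triangulations of the cubes, so this is a homeomorphism $W_n\cong C_\sigma$. Call $S$ {\em collapsed} if $s_S=0$. A face of $W_n$ is then the locus where its brackets are collapsed.

A finite set $A$ with $|A|\geq 2$ {\em spans} the gaps between its first and last points. Put
$$s^A=\prod_{S\,:\,A\ins S}s_S .$$

\begin{lem}\label{l:gap}
Let $s\in C_\sigma$. Then $A$ spans a gap $g$ such that, among the brackets with $s_S<1$, we have $g\ins S$ exactly when $A\ins S$. In particular, $s^A$ is the largest value of $s^g$ on the gaps spanned by $A$.
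\end{lem}

\begin{proof}
A bracket containing $A$ contains every gap spanned by $A$. Consider the shifts of brackets with $s_S<1$ that do not contain $A$. They are pairwise nested or disjoint. Take the largest one containing the first point of $A$, or that point alone if there is none. The gap just after it is spanned by $A$ and lies in none of them.
\end{proof}

\subsection{}
We turn $s\in C_\sigma$ into a configuration $\varphi_\sigma(s)$ with the order $\sigma$. In its position, the gap $g$ has length proportional to $s^g$. In its screen on $A$, a gap $g$ spanned by $A$ has length
\begin{equation}\label{e:phi}
w_A(g)=\prod_{S\,:\,g\ins S,\ A\nins S}s_S .
\end{equation}
By Lemma~\ref{l:gap}, some $w_A(g)$ equals $1$. The case $A=\{a,a+n\}$ shows that some $s^g$ equals $1$. So $\varphi_\sigma$ is defined and continuous on all of $C_\sigma$. If $s$ is positive then $w_A(g)=s^g/s^A$, so $\varphi_\sigma(s)$ is a point of $\sigma$ together with its own screens.

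\begin{prop}\label{p:tile}
The map $\varphi_\sigma$ is a homeomorphism from $C_\sigma$ onto the closure of $\sigma$ in $X$.
\end{prop}

\begin{proof}
Let $m(A)$ be the length of the longest gap spanned by $A$. For a bracket $S$ with left and right neighbors $l$ and $r$, set
\begin{equation}\label{e:psi}
\psi_S=\max\left\{\frac{m(S)}{m(S\cup l)},\ \frac{m(S)}{m(S\cup r)}\right\}.
\end{equation}
Each ratio is a continuous function of one screen, so $\psi=(\psi_S)$ is continuous on the closure of $\sigma$.

Let $s$ be positive. By Lemma~\ref{l:gap}, the two ratios at $\varphi_\sigma(s)$ are $s^S/s^{S\cup l}$ and $s^S/s^{S\cup r}$, and both are at most $s_S$. The brackets $B\supsetneq S$ with $s_B<1$ form a chain, so they all contain $l$ or they all contain $r$. Hence one of the ratios equals $s_S$. Positive functions are dense in $C_\sigma$, so $\psi\varphi_\sigma$ is the identity.

Now let $x\in\sigma$ and $s=\psi(x)$. Then $s_S<1$ exactly when every gap in $S$ is shorter than both gaps flanking $S$. Two such brackets are compatible, since otherwise each would contain a gap flanking the other. Thus $s\in C_\sigma$.

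Fix a gap $g$ of length $t$, and let $T$ be the greatest length of any gap. For $t\leq h<T$, consider the maximal run of gaps of length at most $h$ that contains $g$. As $h$ grows, these runs $S_1\subset\dots\subset S_k$ are exactly the brackets containing $g$ with $s_S<1$. We have $m(S_1)=t$ and $s_{S_j}=m(S_j)/m(S_{j+1})$, where $m(S_{k+1})$ is read as $T$. The product telescopes to $s^g=t/T$, which also holds when $t=T$. So $\varphi_\sigma(s)=x$.

Thus $\varphi_\sigma$ is injective and maps a dense subset of the compact space $C_\sigma$ onto $\sigma$. The result follows.
\end{proof}

\subsection{}
The gluing can be read from the same formula.

\begin{lem}\label{l:wall}
Let $z=\varphi_\sigma(s)$. Two points $a,a'\in A$ coincide in $z[A]$ if and only if some collapsed $S$ has $\{a,a'\}\ins S$ and $A\nins S$. They coincide in $\bar z$ if and only if some collapsed $S$ has $\{a,a'\}\ins S$. The walls through $z$ are those of the collapsed brackets.
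\end{lem}

\begin{proof}
By Lemma~\ref{l:gap}, the largest $w_A(g)$ between $a$ and $a'$ is the product of the $s_S$ with $\{a,a'\}\ins S$ and $A\nins S$. Likewise the largest $s^g$ between them is $s^{\{a,a'\}}$. This gives the first two claims, and shows that $z\in D_S$ when $S$ is collapsed.

Conversely, let $z\in D_S$, and let $a,a'$ be the first and last points of $S$. Each $c\notin S$ is missed by some collapsed bracket containing $a$ and $a'$. The smallest collapsed bracket containing $a$ and $a'$ is therefore $S$ itself.
\end{proof}

\begin{thm}\label{t:tile}
The space \Z{n} is tiled by $(n-1)!$ copies of $W_n$. Two faces are identified if and only if their labeled polygons differ by twists along their diagonals. More precisely, $\varphi_\sigma(s)=\varphi_{\sigma'}(s')$ in $X$ if and only if $s=s'$ and $\sigma'$ is obtained from $\sigma$ by twists along collapsed brackets.
\end{thm}

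\begin{proof}
The closures of the alcoves form a locally finite cover of $X$ by copies of $W_n$, with $(n-1)!$ free $\Lambda$-orbits. So it is enough to prove the last statement.

Twisting along a collapsed bracket $S$ reverses the sequence of gap lengths inside each shift of $S$ and leaves the others in place. If $A\ins S$, the screen on $A$ is reflected, so it is the same point of $\Pj_A$. In all other screens, and in the position, the gaps inside $S$ have length zero. Hence the point of $X$ does not change.

Conversely, suppose $\varphi_\sigma(s)=z=\varphi_{\sigma'}(s')$. By Lemma~\ref{l:wall}, $s$ and $s'$ have the same collapsed brackets. If $B$ is one of these, or $B=\Int$, divide $B$ into {\em parts}: the maximal collapsed brackets properly inside it, and the remaining single points. By the same lemma, the parts of $\Int$ sit at distinct places in $\bar z$, and the parts of a bracket $B$ sit at distinct places in $z[B]$. So $\sigma$ and $\sigma'$ order the parts of $\Int$ alike, and order the parts of each bracket alike or oppositely. Twisting where needed, from the outermost brackets inward, turns $\sigma$ into $\sigma'$. Then $\varphi_{\sigma'}(s)=z=\varphi_{\sigma'}(s')$, and $s=s'$ by Proposition~\ref{p:tile}.
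\end{proof}

\begin{exmp}
The tiles are embedded in $X$, but need not be in \Z{n}. Two twists carry $((12)3)$ to $(3(12))$, and these are distinct vertices of one hexagon of \Z{3}. The two hexagons glue to a surface with six edges and three vertices.
\end{exmp}

\section{Screens and Blow-Ups}

\subsection{}
In an iterated blow-up, each center is replaced by its proper transform under the earlier steps. The flats over one diagonal are disjoint. We blow them up together, so the construction on $V$ descends to $\La V^n$.

\begin{thm}\label{t:blow}
Blowing up $V$ along the flats $V_S$, in increasing order of dimension, is a sequence of blow-ups along closed submanifolds, and it yields $X$. The walls are smooth hypersurfaces with normal crossings. Hence \Z{n} is a closed manifold, obtained from $\La V^n$ by blowing up the minimal elements in increasing order of dimension.
\end{thm}

\begin{proof}
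The claim is local over $V$, since homeomorphisms extending the identity of the dense set $U$ agree on overlaps. Fix a point of $V$, and let $A_1,\dots,A_m$ be its classes of coincident points, up to shift. Recording the place of one point from each class gives
$$V\cong\R^{m-1}\times\prod_i\R^{A_i}/\R .$$
Work in a neighborhood where points of different classes stay apart. If a set does not lie in one class, its screen is a smooth function of $x$ and may be omitted, and its flat and wall are absent. If $S\subset A_i$, the conditions $aa'|c$ with $c\notin A_i$ say only that $x$ is constant on $S$. So the centers, screens and walls all come from the separate factors.

It therefore suffices to prove the claim for the {\em model} $\R^A/\R$, where $A$ is a finite set. Its centers and screens are indexed by subsets $S\subset A$. Its wall $D_S$ consists of the points over the center of $S$ where $aa'|c$ holds for $a,a'\in S$ and $c\in A\setminus S$.

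We induct on $|A|$, the case $|A|=1$ being trivial. The first center is the origin, and its blow-up is the closure of the graph of $x[A]$. Take any point of this blow-up, and let $A_1,\dots,A_m$ now be the classes of coincident points in its screen. Here $m\geq2$, so we may pick $a\in A_1$ and $b\in A_2$. Near the point we have coordinates $(r,y)$ with
$$x=ry,\qquad y_b-y_a=1 .$$
The wall $D_A$ is $\{r=0\}$, and $x[S]=y[S]$ for every $S$. For $S\neq A$, the proper transform of the center is the locus where $y$ is constant on $S$. The first paragraph now applies to $y$. It shows that, locally, we have the product of the $r$-line, a factor $\R^{m-2}$, and the models of the smaller sets $A_i$. This completes the induction.
\end{proof}

\begin{rem}
For $S=\{1,\dots,n\}$, setting $r=0$ in this proof exhibits $D_S$ as the projective space of $\R^n/\R$, blown up along the projectivized centers in increasing order of dimension. Kapranov's theorem \cite[\S4.3]{kap} (see also \cite{dp}) states that this blow-up is \M{n+1}.
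\end{rem}

\section{Retractions and Asphericity}

\subsection{}
We come to the main step.

\begin{prop}\label{p:ret}
Every nonempty intersection of walls is a retract of $X$.
\end{prop}

\begin{proof}
Fix a cluster $S$ and a point $b\in S$. Let $\kappa\colon\Int\to\Int$ send each shift $S+kn$ to $b+kn$ and fix all other integers. Define $\rho(z)$ to have position $\bar z\circ\kappa$ and screens
$$\rho(z)[A]=\begin{cases} z[A] & \text{if $\kappa$ is constant on $A$,}\\ z[\kappa A]\circ\kappa & \text{otherwise.}\end{cases}$$
This is continuous in $z$. For $x\in U$, the configurations $(1-\varepsilon)\,x\circ\kappa+\varepsilon x$ lie in $U$ for small $\varepsilon>0$, and they tend to $\rho(x)$ as $\varepsilon\to0$. So $\rho$ maps $X$ into $X$. Its image lies in $D_S$, because $\kappa a=\kappa a'\neq\kappa c$ whenever $a,a'\in S$ and $c\notin S$.

{\em The map $\rho$ fixes $D_S$ pointwise.} Let $x\in U$ tend to $z\in D_S$, and let $\delta$ be the diameter of $x(S)$. Then $\delta=o(|x_a-x_c|)$ for $a\in S$ and $c\notin S$, and in particular $\delta\to0$. Since $x$ and $x\circ\kappa$ differ by at most $\delta$ at each point, the position is fixed. If $\kappa$ is constant on $A$ or is the identity on $A$, then $\rho$ does not alter that screen. Otherwise $A$ has a point in some shift of $S$ and a point outside that shift. Then $\delta$ is negligible against the diameter of $x(A)$, so $x[A]$ and $(x\circ\kappa)[A]$ have the same limit.

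{\em The map $\rho$ preserves each wall $D_{S'}$ that meets $D_S$.} By Lemma~\ref{l:wall}, $S'$ is compatible with $S$. Let $z\in D_{S'}$, and take $a,a'\in S'$ and $c\notin S'$. If $\kappa a=\kappa a'=\kappa c$, the screen on $\{a,a',c\}$ is unchanged. If $\kappa a=\kappa a'\neq\kappa c$, then $aa'|c$ holds at $\rho(z)$ by construction. If $\kappa a\neq\kappa a'$, then $S'\nins S$, so compatibility makes $S'$ a union of fibers of $\kappa$. Hence $\kappa a,\kappa a'\in S'$ and $\kappa c\notin S'$, and $\rho(z)$ inherits $aa'|c$ from the corresponding condition at $z$.

Given walls with a common point, the composite of their maps $\rho$ therefore sends $X$ into their intersection and fixes that intersection.
\end{proof}

\subsection{}
Let $M$ be a connected smooth manifold without boundary. Let $Y_1,\dots,Y_p$ be smooth hypersurfaces with normal crossings, closed in $M$ but possibly disconnected. For disjoint sets $J,K\subset\{1,\dots,p\}$, let $M(J,K)$ be the manifold of points that lie on $Y_j$ for all $j\in J$ and on no $Y_k$ with $k\in K$.

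\begin{lem}\label{l:cut}
Suppose that
\begin{enumerate}
\item the components of each $M(J,\emptyset)$ are $\pi_1$-injective in $M$, and
\item the components of $M(J,K)$ are contractible when $J\cup K=\{1,\dots,p\}$.
\end{enumerate}
Then $M$ is aspherical.
\end{lem}

\begin{proof}
Replace $M$ by its universal cover and the $Y_j$ by their preimages. Condition (2) persists, and (1) now gives $H_1(M(J,\emptyset))=0$ for all $J$, with integer coefficients.

For $j\notin J\cup K$, put $N=M(J,K)$ and $Y=M(J\cup j,K)$. Then $Y$ is a hypersurface closed in $N$, and $N\setminus Y=M(J,K\cup j)$. If $H_1(Y)=0$, the normal line bundle of $Y$ is trivial, so $H_q(N,N\setminus Y)\cong H_{q-1}(Y)$ by excision. The exact sequence of the pair becomes
$$H_q(Y)\longrightarrow H_q(N\setminus Y)\longrightarrow H_q(N)\longrightarrow H_{q-1}(Y).$$

First we remove the hypersurfaces. The left three terms with $q=1$ show, by induction on $|K|$, that $H_1(M(J,K))=0$ for all $J$ and $K$.

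Then we put them back. The right three terms with $q\geq2$ show, by descending induction on $|J\cup K|$ starting from (2), that $H_q(M(J,K))=0$ for all $q\geq1$.

In particular, $M=M(\emptyset,\emptyset)$ is simply connected and acyclic. By the Hurewicz theorem, all of its homotopy groups vanish.
\end{proof}

\begin{thm}\label{t:asph}
The spaces \Z{n} and \M{n+1} are aspherical for all $n\geq2$.
\end{thm}

\begin{proof}
By Theorem~\ref{t:blow}, $X$ is a connected manifold whose walls have normal crossings. The walls over one diagonal of the torus are disjoint. Their unions give finitely many hypersurfaces $Y_j$, one for each diagonal.

A component of an intersection of the $Y_j$ is a component of an intersection of walls. It is $\pi_1$-injective by Proposition~\ref{p:ret}, so (1) holds. By Lemma~\ref{l:wall} and Theorem~\ref{t:tile}, each set in (2) is a locally finite disjoint union of open faces of tiles. Each of these faces is closed in that set, since its boundary lies on further $Y_j$. So the components are open faces, which are contractible.

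By Lemma~\ref{l:cut}, $X$ is aspherical. So are its quotient \Z{n} and its retract $D_{\{1,\dots,n\}}\cong\M{n+1}$.
\end{proof}

\begin{exmp}
For $n=3$, the space $X$ is a plane blown up at the points of a lattice, and its walls are lines and exceptional circles. The retraction onto a line is a projection. The retraction onto a circle records the direction from the corresponding lattice point. In \Z{3} itself the exceptional circle has order two in homology, so it is not a retract. This is why we unroll the circle.
\end{exmp}

\section{Remarks on Earlier Work}\label{s:obs}

\subsection{}
That a compactified alcove is a cyclohedron goes back to Bott and Taubes \cite{bt}; see also Markl \cite{mar}. Galashin \cite{gal} proves a generalization to affine posets, also using periodic configurations. The cubical model $C_\sigma$ is the standard one for a simple polytope. The monomials \eqref{e:phi} are the coordinates of De Concini and Procesi \cite{dp}. Ilin, Kamnitzer, Li, Przytycki, and Rybnikov \cite[\S9]{iklpr} use such coordinates to map cubes into related real moduli spaces, and Levinson and Liu \cite{ll} recover dual cubes from distances between points. Here the closed formula \eqref{e:psi} for the inverse treats a whole tile at once. The proof of Theorem~\ref{t:blow} is the familiar rescaling of screens from \cite{fm,dp}, reduced to what this case needs.

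\subsection{}
Proving asphericity by cutting along $\pi_1$-injective hypersurfaces is an idea of Whitehead \cite{whi}. Foozwell and Rubinstein \cite{fr} and Davis and Edmonds \cite{de} develop it for Haken $n$-manifolds. Okun and Schreve \cite{os} run a Mayer-Vietoris induction in the opposite direction, starting from a manifold known to be contractible. Lemma~\ref{l:cut} is a homological form of these arguments. Retractions onto boundary divisors are also known in algebraic geometry, where they come from forgetful maps; Tosi \cite{tos} constructs them for wonderful models in order to study periods.

What we have not seen before is the use of such retractions to supply the $\pi_1$-injectivity. In \cite{de}, hierarchies on cubical manifolds are obtained from a locally CAT(0) structure. Recent work on the affine cactus group \cite{ham} likewise goes through median graphs and CAT(0) cube complexes. Those methods give more than asphericity, since they produce a nonpositively curved metric. For asphericity alone, Proposition~\ref{p:ret} makes the metric, the link condition, and any presentation of the fundamental group unnecessary.

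\end{document}
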